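\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{setup}[lemma]{Setup}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\sv}[1]{\lVert #1\rVert}
\newcommand{\isv}[1]{\lVert #1\rVert_{\Z}}
\newcommand{\stisv}[1]{\lVert #1\rVert_{\Z}^{\infty}}
\newcommand{\ifsv}[1]{\lVert #1\rVert_{\mathcal F}}
\newcommand{\connsum}{\mathbin{\#}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

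\begin{document}

\title{Integral simplicial volume of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the integral simplicial volume of a product admits no lower
  bound by a constant times the product of the integral simplicial volumes
  of the factors, already for aspherical $3$-manifolds. This answers a
  question of L\"oh. For stable integral and integral foliated simplicial
  volume, even positivity can be lost under products. On the other hand,
  the stable product inequality holds whenever one factor is aspherical of
  dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{integral semi-norm} of a singular homology class
$\alpha\in H_n(X;\Z)$ is
\[
  \isv{\alpha}\coloneqq
  \min\Bigl\{\sum_j|a_j|\Bigm|
  \sum_j a_j\cdot\sigma_j\in C_n(X;\Z)
  \text{ is a cycle representing }\alpha\Bigr\}.
\]
The \emph{integral simplicial volume}~$\isv M$ of a manifold~$M$ is the
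integral semi-norm of its fundamental class~$[M]$. Taking the infimum over
real cycles instead gives Gromov's \emph{simplicial volume}~$\sv M$
\cite{Gromov}. Unless stated otherwise, manifolds are oriented, closed,
connected, and of positive dimension.

\subsection{The product problem for integral simplicial volume}

For manifolds $M$ and~$N$ of dimensions $m$ and~$n$, Gromov proved
that~\cite{Gromov}\cite[Theorem~F.2.5]{BP}
\begin{equation}\label{eq:gromov}
  \sv M\cdot\sv N\leq\sv{M\times N}\leq\binom{m+n}{m}\cdot\sv M\cdot\sv N.
\end{equation}
The second inequality comes from triangulating products of simplices and
remains true over~$\Z$. The first one rests on the Hahn--Banach duality
with bounded cohomology, which is not available over~$\Z$.
L\"oh asked whether integral simplicial volume nevertheless satisfies such
a lower bound~\cite[Question~4.10]{LoehOdd}; the problem is raised again in
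her work on finite coefficients~\cite[Section~2]{LoehFp}. We allow for a
dimensional constant and thus ask whether there is a $c=c(m,n)>0$ such that
all $M$ and~$N$ satisfy
\begin{equation}\label{eq:question}
  \isv{M\times N}\geq c\cdot\isv M\cdot\isv N.
\end{equation}

Two standard lower bounds for integral simplicial volume are compatible
with~\eqref{eq:question}: the simplicial volume, by~\eqref{eq:gromov}, and
the total Betti number over a field, by the K\"unneth theorem. Recently,
Hofmann and L\"oh extended~\eqref{eq:gromov} by showing that, under a
finiteness hypothesis, the entire real K\"unneth isomorphism is
bilipschitz~\cite{HL}.

In this article, we show that the answer to L\"oh's question is negative
for all $m,n\geq3$ (Theorem~\ref{thm:main}). We also disprove the stable
and the foliated version of~\eqref{eq:question}
(Theorem~\ref{thm:stable}), and we establish a substitute in the presence
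of hyperbolic geometry (Theorem~\ref{thm:mixed}).

\subsection{Main result}

For $p\geq1$, let $N_p$ be the Heisenberg nilmanifold that is a circle
bundle over the $2$-torus with Euler number~$p$. On products of these
manifolds with coprime parameters, integral simplicial volume turns out to
be coarsely additive.

\begin{introthm}[coarse additivity for products of nilmanifolds]
\label{thm:main}
  Let $r\geq2$ and $m_1,\dots,m_r\geq3$. There is a constant $C\geq1$ with
  the following property. If $p_1,\dots,p_r\geq2$ are pairwise coprime and
  $M_i\coloneqq N_{p_i}\times T^{m_i-3}$, then
  \[
    C^{-1}\cdot\log p_i\leq\isv{M_i}\leq C\cdot\log p_i
  \]
  for all~$i$, and
  \[
    C^{-1}\cdot\sum_{i=1}^r\log p_i
    \leq\isv{M_1\times\dots\times M_r}
    \leq C\cdot\sum_{i=1}^r\log p_i.
  \]
  In particular, for $m,n\geq3$, Inequality~\eqref{eq:question} fails for
  every $c>0$, even among aspherical manifolds.
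\end{introthm}

The first estimate sharpens a result of Bertolotti and Frigerio, who showed
that $\isv{N_p}$ grows sublinearly in~$p$~\cite{BF}.

\subsection{The stable and the foliated case}

The \emph{stable integral simplicial volume}~$\stisv M$ is the infimum of
$\isv W/d$ over all $d\geq1$ and all connected $d$-sheeted coverings
$W\to M$. The \emph{integral foliated simplicial volume}~$\ifsv M$ is the
infimum of the $\ell^1$-norms of fundamental cycles with twisted
coefficients in $L^\infty(X;\Z)$, where $X$ ranges over the standard
probability spaces with a measure preserving
$\pi_1(M)$-action~\cite{Schmidt,FLPS}.

Both invariants vanish on nilmanifolds, so Theorem~\ref{thm:main} says
nothing about them. However, they violate the product inequality in a
stronger way: any pattern of vanishing that is compatible with the upper
product estimate occurs.

\begin{introthm}[vanishing patterns of products]\label{thm:stable}
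  Let $K$ be a simplicial complex with vertex set $\{1,\dots,r\}$ and let
  $m_1,\dots,m_r\geq5$. Then there are smooth manifolds $M_1,\dots,M_r$
  with $\dim M_i=m_i$ and $\pi_1(M_i)\cong\Z$ such that, for every
  non-empty $I\subset\{1,\dots,r\}$ and $M_I\coloneqq\prod_{i\in I}M_i$,
  we have
  \[
    \stisv{M_I}>0\quad\Longleftrightarrow\quad
    \ifsv{M_I}>0\quad\Longleftrightarrow\quad I\in K.
  \]
\end{introthm}

Taking $K$ to consist of two points, we obtain:

\begin{introcor}\label{cor:stable}
  For all $m,n\geq5$, there are an $m$-manifold~$M$ and an
  $n$-manifold~$N$ such that $\stisv M$, $\stisv N$, $\ifsv M$, $\ifsv N$
  are all positive, but
  \[
    \stisv{M\times N}=\ifsv{M\times N}=0.
  \]
\end{introcor}

\subsection{A mixed product inequality}

For hyperbolic manifolds and for aspherical $3$-manifolds, the lower bound
in~\eqref{eq:gromov} can be improved by using the integral invariant for
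the other factor. No constant is lost.

\begin{introthm}[mixed product inequality]\label{thm:mixed}
  Let $M$ be a hyperbolic manifold of dimension at least~$2$ or an
  aspherical $3$-manifold. Then every manifold~$N$ satisfies
  \[
    \isv{M\times N}\geq\sv M\cdot\isv N
    \qquad\text{and}\qquad
    \stisv{M\times N}\geq\sv M\cdot\stisv N.
  \]
\end{introthm}

\begin{introcor}\label{cor:low}
  Let $N$ be an $n$-manifold.
  \begin{enumerate}
  \item If $M$ is aspherical of dimension $m\leq3$, then
    \[
      \stisv M\cdot\stisv N\leq\stisv{M\times N}
      \leq\binom{m+n}{m}\cdot\stisv M\cdot\stisv N.
    \]
  \item If $M$ is a surface of genus at least~$2$, then
    \eqref{eq:question} holds with $c=2/3$.
  \end{enumerate}
\end{introcor}

Thus, for aspherical $3$-manifolds, the product inequality fails for
integral simplicial volume but holds after stabilisation.

The manifolds in Theorem~\ref{thm:stable} are not aspherical. We do not
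decide the stable inequality for aspherical manifolds of higher dimension.
Nor do we decide~\eqref{eq:question} when one factor is $S^1$, $S^2$
or~$T^2$, or when both factors are hyperbolic $3$-manifolds.

\subsection{Strategy of proof}

Torsion in homology forces~$\isv M$ to be large, but it need not force
multiples of~$[M]$ to have large semi-norm. In our examples, \emph{all}
multiples of $p\cdot[M]$ and of $q\cdot[N]$ are represented by cycles of
uniformly bounded size, where $p$ and~$q$ are coprime. If $xp+yq=1$, then
\[
  [M\times N]=\bigl(xp\cdot[M]\bigr)\times[N]
             +[M]\times\bigl(yq\cdot[N]\bigr),
\]
and each summand involves only one expensive factor. This leads to
Theorem~\ref{thm:main}. For Theorem~\ref{thm:stable}, we arrange that the
same happens in a tower of cyclic coverings in which the mod~$p$ homology
grows linearly.

The idea of playing two primes against each other in a product goes back to
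Pontryagin's counterexample to the additivity of covering
dimension~\cite{Pontryagin}. Homology growth that depends on the
characteristic also occurs, in the much more rigid aspherical setting, in
the work of Avramidi, Okun, and Schreve~\cite{AOS}.

For Theorem~\ref{thm:mixed}, we write the Gromov--Thurston volume cocycle
as an average of integral cocycles, by counting how often a straight
simplex covers a random point. Each of these cocycles slices an integral
fundamental cycle of~$M\times N$ into one of~$N$, and the average slice is
small.

\subsection*{Overview of this article}

Section~\ref{sec:basics} contains the homological lower bounds and the
basic estimate for products. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:nil} and Theorem~\ref{thm:stable} in
Section~\ref{sec:stable}. The mixed inequality and its consequences are
derived in Section~\ref{sec:mixed}.

\section{Integral semi-norms}\label{sec:basics}

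We collect the general estimates that will be used later. The
$\ell^1$-norm of a singular chain~$c$ is denoted by~$|c|_1$.

\subsection{Basic properties}

The integral semi-norm is subadditive, invariant under change of sign, and
non-increasing under continuous maps. The shuffle description of the cross
product shows that classes $\alpha$ and~$\beta$ of degrees $m$ and~$n$
satisfy
\begin{equation}\label{eq:cross}
  \isv{\alpha\times\beta}\leq\binom{m+n}{m}\cdot\isv\alpha\cdot\isv\beta.
\end{equation}
If $W\to M$ is a $d$-sheeted covering, then lifting simplices gives
\begin{equation}\label{eq:transfer}
  \isv W\leq d\cdot\isv M.
\end{equation}

\begin{rem}[cofinal coverings]\label{rem:cofinal}
  By~\eqref{eq:transfer}, the infimum defining~$\stisv M$ can be taken over
  any family of finite coverings of~$M$ such that every finite covering
  of~$M$ is covered by a member of the family. For a product $M\times N$,
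  the products of finite coverings of the factors form such a family.
  Indeed, a finite-index subgroup~$\Lambda$ of
  $\pi_1(M)\times\pi_1(N)$ contains the finite-index subgroup
  $(\Lambda\cap\pi_1(M))\times(\Lambda\cap\pi_1(N))$.
\end{rem}

\subsection{Homological lower bounds}

The next lemma is known~\cite[Section~3]{Sauer}\cite{FLPS}. We include the
short argument, without optimising the constants.

\begin{lemma}[homology bounds]\label{lem:homology}
  Let $M$ be an $n$-manifold and let $\F$ be a field. Then, for all~$k$,
  \begin{align*}
    \dim_\F H_k(M;\F)&\leq2^{n+1}\cdot\isv M,\\
    \log\bigl|\tors H_k(M;\Z)\bigr|&\leq2^{n+1}\cdot\log(n+1)\cdot\isv M.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $c$ be a fundamental cycle with $|c|_1=\isv M$, and let
  $D_*\subset C_*(M;\Z)$ be the subcomplex spanned by the simplices of~$c$
  and their iterated faces. Each $D_k$ has rank at most
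  $2^{n+1}\cdot\isv M$. For $R\in\{\Z,\F\}$, the cap product with~$c$ takes
  values in $D_*\otimes R$. Hence the Poincar\'e duality isomorphism
  factors as
  \[
    H^{n-k}(M;R)\to H_k(D_*\otimes R)\to H_k(M;R),
  \]
  and $H_k(M;R)$ is isomorphic to a submodule of $H_k(D_*\otimes R)$. This
  proves the first estimate.

  For the second estimate, we may assume that $k<n$. The torsion subgroup
  of~$H_k(D_*)$ is that of the cokernel of
  $\partial\colon D_{k+1}\to D_k$. If this map has rank~$s$, then the order
  of the torsion is the greatest common divisor of the $s\times s$-minors
  of~$\partial$. The columns of~$\partial$ have Euclidean norm at most
  $k+2\leq n+1$, so Hadamard's inequality bounds these minors by $(n+1)^s$.
  Finally, $s$ is at most the rank of~$D_k$.
\end{proof}

\subsection{The B\'ezout estimate}

\begin{defn}[cost of multiples]
  For $\alpha\in H_n(X;\Z)$ and an integer $a\geq1$, we set
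  \[
    s_a(\alpha)\coloneqq\sup_{k\in\Z}\isv{ka\cdot\alpha}\in[0,\infty].
  \]
\end{defn}

\begin{prop}[B\'ezout estimate]\label{prop:bezout}
  For $i\in\{1,\dots,r\}$, let $\alpha_i\in H_{m_i}(X_i;\Z)$ and let
  $a_i\geq1$ be an integer with $s_{a_i}(\alpha_i)<\infty$. Let
  $\mathcal J$ be a family of non-empty subsets of $\{1,\dots,r\}$ such
  that the numbers $a_J\coloneqq\prod_{j\in J}a_j$ with $J\in\mathcal J$
  have greatest common divisor~$1$. Then, for
  $n\coloneqq m_1+\dots+m_r$,
  \[
    \isv{\alpha_1\times\dots\times\alpha_r}
    \leq n!\cdot\sum_{J\in\mathcal J}\;
    \prod_{j\in J}s_{a_j}(\alpha_j)\cdot\prod_{j\notin J}\isv{\alpha_j}.
  \]
\end{prop}

\begin{proof}
  Choose integers~$x_J$ with $\sum_{J\in\mathcal J}x_Ja_J=1$. Then
  \[
    \alpha_1\times\dots\times\alpha_r
    =\sum_{J\in\mathcal J}x_Ja_J\cdot(\alpha_1\times\dots\times\alpha_r).
  \]
  Fix $J\in\mathcal J$. Since $J$ is non-empty, we can absorb~$x_J$ into
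  one of the factors indexed by~$J$. The corresponding summand is therefore
  a cross product $\beta_1\times\dots\times\beta_r$, where $\beta_j$ is an
  integral multiple of $a_j\cdot\alpha_j$ for $j\in J$ and
  $\beta_j=\alpha_j$ for $j\notin J$. The claim follows by
  iterating~\eqref{eq:cross}; the resulting multinomial coefficient is at
  most~$n!$.
\end{proof}

\begin{example}[lens spaces]
  Let $L_p$ be a $3$-dimensional lens space with fundamental group~$\Z/p$.
  Composing the universal covering with self-maps of~$S^3$ shows that
  $s_p([L_p])\leq\isv{S^3}$. For coprime $p$ and~$q$, we obtain
  \[
    \isv{L_p\times L_q}\leq6!\cdot\isv{S^3}\cdot
    \bigl(\isv{L_p}+\isv{L_q}\bigr).
  \]
  By Lemma~\ref{lem:homology}, $\isv{L_p}$ tends to infinity with~$p$. So
  these manifolds already violate~\eqref{eq:question}.
\end{example}

\section{Products of nilmanifolds}\label{sec:nil}

In this section, we prove Theorem~\ref{thm:main}. For aspherical manifolds,
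maps from spheres are not available, and we use self-coverings to control
multiples of the fundamental class.

\subsection{Heisenberg manifolds}

Let $H$ be the group~$\R^3$ with the product
\[
  (a,b,c)\cdot(a',b',c')\coloneqq(a+a',b+b',c+c'+ab').
\]
For $p\geq1$, the subgroup
$\Gamma_p\coloneqq\Z\times\Z\times\frac1p\Z$ is a cocompact lattice, and
$N_p=\Gamma_p\backslash H$. Lebesgue measure is invariant and gives~$N_p$
the volume~$1/p$. Abelianising~$\Gamma_p$, we see that
\begin{equation}\label{eq:H1}
  H_1(N_p;\Z)\cong\Z^2\oplus\Z/p.
\end{equation}

\begin{lemma}[cheap multiples]\label{lem:nilmultiples}
  For all $p\geq1$ and $l\geq0$, we have
  \[
    s_p\bigl([N_p\times T^l]\bigr)\leq4\cdot\isv{N_1\times T^l}.
  \]
\end{lemma}

\begin{proof}
  For $k\geq1$, the map $(a,b,c)\mapsto(ka,b,kc)$ is an automorphism of~$H$
  with Jacobian~$k^2$ that sends~$\Gamma_1$ into~$\Gamma_p$. It induces a
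  covering $N_1\to N_p$ of degree~$k^2p$. Taking the product with the
  identity of~$T^l$, we obtain
  \[
    \bigl\lVert k^2p\cdot[N_p\times T^l]\bigr\rVert_\Z
    \leq\isv{N_1\times T^l}.
  \]
  By Lagrange's theorem, every integer is, up to sign, a sum of four
  squares. The claim follows from subadditivity.
\end{proof}

\subsection{Logarithmic fillings}

We now bound~$\isv{N_p}$ from above. The main step is to fill tori in the
circle efficiently. It relies on moving factors of~$2$ from one coordinate
to the other, in the spirit of Bertolotti and Frigerio~\cite{BF}.

For chains $x$ and~$y$ in the same space, we write $x\sim_t y$ if $x-y$ is
the boundary of an integral chain of norm at most~$t$. Such relations can
be added and concatenated, and then the subscripts add up.

Fix an integral fundamental cycle~$z$ of $T^2=\R^2/\Z^2$. For $a,b\in\Z$,
let $\ell_{a,b}\colon T^2\to S^1=\R/\Z$ be the map $(s,t)\mapsto as+bt$,
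and set
\[
  \tau(a,b)\coloneqq(\ell_{a,b})_*(z)\in C_2(S^1;\Z).
\]

\begin{lemma}[filling tori in the circle]\label{lem:filling}
  There is a constant~$A$, depending only on~$z$, such that
  $\tau(p,1)\sim_{7A+8A\log_2p}0$ for all $p\geq1$.
\end{lemma}

\begin{proof}
  We first show that there is an~$A$ such that all $a,a',b,b'\in\Z$ satisfy
  \begin{align}
    \tau(a+a',b)&\sim_A\tau(a,b)+\tau(a',b),\label{eq:add1}\\
    \tau(a,b+b')&\sim_A\tau(a,b)+\tau(a,b'),\label{eq:add2}\\
    \tau(a,a)&\sim_A0.\label{eq:diag}
  \end{align}
  Let $z_0$, $z_1$, $z_2$ be the images of~$z$ under the maps $T^2\to T^3$
  that send $(s,t)$ to $(s,s,t)$, $(s,0,t)$, $(0,s,t)$, respectively. In
  $H_2(T^3;\Z)\cong\bigwedge^2\Z^3$, we have $[z_0]=[z_1]+[z_2]$. We fix a
  chain with boundary $z_0-z_1-z_2$. Its image under the map
  $(u,v,w)\mapsto au+a'v+bw$ proves~\eqref{eq:add1}. The
  relation~\eqref{eq:add2} is symmetric. For~\eqref{eq:diag}, we fix a
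  filling of~$\tau(1,1)$, which exists because $H_2(S^1;\Z)=0$, and push it
  forward under multiplication by~$a$.

  Next, we prove by induction on $k\geq1$ that all $a,b\in\Z$ satisfy
  \begin{equation}\label{eq:move}
    \tau(ka,b)\sim_{4A\log_2k}\tau(a,kb).
  \end{equation}
  The case $k=1$ is trivial. Otherwise, write $k=2j+\varepsilon$ with
  $j\geq1$ and $\varepsilon\in\{0,1\}$. Using \eqref{eq:add1},
  \eqref{eq:add2}, the induction hypothesis, and again~\eqref{eq:add2}, we
  find
  \begin{align*}
    \tau(ka,b)
    &\sim_{2A}2\cdot\tau(ja,b)+\varepsilon\cdot\tau(a,b)\\
    &\sim_A\tau(ja,2b)+\varepsilon\cdot\tau(a,b)\\
    &\sim_{4A\log_2j}\tau(a,2jb)+\varepsilon\cdot\tau(a,b)\\
    &\sim_A\tau(a,kb).
  \end{align*}
  As $4A+4A\log_2j\leq4A\log_2k$, this proves~\eqref{eq:move}.

  Finally, write $p$ as a sum of at most four squares~$k_i^2$ with
  $1\leq k_i\leq\sqrt p$. Then \eqref{eq:add1}, \eqref{eq:move},
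  and~\eqref{eq:diag} yield
  \[
    \tau(p,1)\sim_{3A}\sum_i\tau(k_i^2,1)
    \sim_{8A\log_2p}\sum_i\tau(k_i,k_i)\sim_{4A}0.
    \qedhere
  \]
\end{proof}

\begin{prop}[logarithmic upper bound]\label{prop:log}
  There is a constant~$C_0$ such that $\isv{N_p}\leq C_0\cdot\log p$ for
  all $p\geq2$.
\end{prop}

\begin{proof}
  Let $F$ be a compact surface of genus one with one boundary component.
  Let $E\coloneqq F\times S^1$ and identify
  $\partial E=\partial F\times S^1$ with~$T^2$. We fix an integral relative
  fundamental cycle~$w$ of~$E$ and put $z\coloneqq\partial w$. These
  choices do not depend on~$p$.

  Up to orientation, $N_p$ is obtained from~$E$ by attaching a solid
  torus~$V$ whose meridian represents $(1,-p)\in\pi_1(T^2)$. As $V$ is
  aspherical, the inclusion $i\colon T^2\to V$ is homotopic to
  $j\circ\ell_{p,1}$ for a homotopy equivalence $j\colon S^1\to V$. The
  prism operator of such a homotopy gives
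  $i_*(z)\sim_{3|z|_1}j_*\tau(p,1)$. By Lemma~\ref{lem:filling}, there is
  thus a chain $v\in C_3(V;\Z)$ with
  \[
    \partial v=i_*(z)
    \qquad\text{and}\qquad
    |v|_1\leq3|z|_1+7A+8A\log_2p.
  \]
  The chain $w-v$ is a cycle in~$N_p$. Its class is sent to a generator by
  the isomorphisms
  $H_3(N_p;\Z)\cong H_3(N_p,V;\Z)\cong H_3(E,\partial E;\Z)$. Therefore,
  $\isv{N_p}\leq|w|_1+|v|_1$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

All constants in this proof depend only on $m_1,\dots,m_r$.
By~\eqref{eq:H1}, the torsion subgroups of $H_1(M_i;\Z)$ and of
$H_1(M_1\times\dots\times M_r;\Z)$ have orders $p_i$ and $p_1\cdots p_r$,
respectively. Both lower bounds therefore follow from
Lemma~\ref{lem:homology}. The upper bound for~$\isv{M_i}$ is a consequence
of Proposition~\ref{prop:log} and~\eqref{eq:cross}.

For the product, we apply Proposition~\ref{prop:bezout} with
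$\alpha_i=[M_i]$ and $a_i=p_i$, where $\mathcal J$ consists of the
complements of the singletons. Since the~$p_i$ are pairwise coprime, the
$r$~numbers $\prod_{j\neq i}p_j$ have greatest common divisor~$1$. With
Lemma~\ref{lem:nilmultiples} and $n\coloneqq m_1+\dots+m_r$, we obtain
\[
  \isv{M_1\times\dots\times M_r}
  \leq n!\cdot\sum_{i=1}^r\isv{M_i}\cdot
  \prod_{j\neq i}\bigl(4\cdot\isv{N_1\times T^{m_j-3}}\bigr).
\]
The right-hand side is at most a constant times $\sum_i\log p_i$.

Finally, for $r=2$, $p_1=p$, and $p_2=p+1$, these estimates show that
\[
  \frac{\isv{M_1\times M_2}}{\isv{M_1}\cdot\isv{M_2}}
  \leq\frac{2C^3}{\log p},
\]
which tends to~$0$ as $p\to\infty$. \qed

\section{Vanishing of stable integral simplicial volume}\label{sec:stable}

We construct manifolds with infinite cyclic fundamental group whose
complexity is concentrated at a prescribed finite set of primes. For an
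integer $a\geq2$, let $\mathcal C_a$ be the class of finite abelian groups
whose order divides a power of~$a$.

We will use Serre's Hurewicz theorem modulo~$\mathcal C_a$~\cite{Serre}:
if $X$ is a simply connected finite complex, $l\geq2$, and
$H_k(X;\Z)\in\mathcal C_a$ for $0<k<l$, then the kernel and the cokernel
of the Hurewicz homomorphism $\pi_l(X)\to H_l(X;\Z)$ lie in~$\mathcal C_a$.

\subsection{The building blocks}

\begin{lemma}[rational homology spheres]\label{lem:Y}
  Let $m\geq5$ and $a\geq2$. There is a simply connected smooth
  $m$-manifold~$Y$ such that $H_k(Y;\Z)\in\mathcal C_a$ for $0<k<m$ and
  $H_2(Y;\F_p)\neq0$ for all primes~$p$ dividing~$a$.
\end{lemma}

\begin{proof}
  Since $m\geq5$, general position provides an embedded $2$-sphere in the
  boundary of $S^2\times D^{m-1}$ that represents $a$ times a generator of
  $H_2(S^2\times D^{m-1};\Z)$. Its normal bundle in the boundary is stably
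  trivial and has rank $m-2\geq3$, so it is trivial. Attaching a $3$-handle
  along this sphere gives a compact $(m+1)$-manifold~$B$ with boundary that
  is homotopy equivalent to the Moore space $S^2\cup_aD^3$. We set
  $Y\coloneqq\partial B$.

  Dually, $B$ is built from $Y\times[0,1]$ by attaching handles of indices
  $m-2$, $m-1$, and $m+1$, all of which are at least~$3$. Hence $Y$ is
  connected and simply connected, and $H_2(Y;\Z)$ surjects onto
  $H_2(B;\Z)\cong\Z/a$. This proves the claim on~$H_2(Y;\F_p)$. For
  $0<k<m$, both outer terms of the exact sequence
  \[
    H^{m-k}(B;\Z)\cong H_{k+1}(B,Y;\Z)\to H_k(Y;\Z)\to H_k(B;\Z)
  \]
  are trivial or cyclic of order~$a$. Thus $H_k(Y;\Z)\in\mathcal C_a$.
\end{proof}

\begin{setup}\label{setup:M}
  Let $m\geq5$, let $a\geq2$, and let $Y$ be as in Lemma~\ref{lem:Y}. We
  consider
  \[
    M\coloneqq(S^1\times S^{m-1})\connsum Y.
  \]
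  Then $\pi_1(M)\cong\Z$. The connected $d$-sheeted covering~$M^{(d)}$
  of~$M$ is the connected sum of $S^1\times S^{m-1}$ with $d$~copies
  of~$Y$. In particular, every prime~$p$ dividing~$a$ satisfies
  \begin{equation}\label{eq:growth}
    \dim_{\F_p}H_2(M^{(d)};\F_p)\geq d.
  \end{equation}
\end{setup}

\subsection{Cheap multiples in cyclic coverings}

\begin{prop}\label{prop:cyclic}
  In the situation of Setup~\ref{setup:M}, for every $d\geq1$ there is an
  integer $D\geq1$ that divides a power of~$a$ and satisfies
  \[
    s_D\bigl([M^{(d)}]\bigr)\leq\isv{S^1\times S^{m-1}}.
  \]
\end{prop}

\begin{proof}
  We cut~$M^{(d)}$ along a sphere $\{*\}\times S^{m-1}$ that avoids the
  copies of~$Y$. The result is the connected sum~$Q$ of
  $S^{m-1}\times[0,1]$ with $d$~copies of~$Y$. It is simply connected, and
  $H_k(Q;\Z)\cong H_k(Y;\Z)^d$ lies in~$\mathcal C_a$ for $0<k<m-1$.

  Let $\iota_0,\iota_1\colon S^{m-1}\to Q$ be the inclusions of the two
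  ends. They are homologous. By Serre's theorem, the class
  $[\iota_0]-[\iota_1]\in\pi_{m-1}(Q)$ has a finite order~$D$ that divides
  a power of~$a$.

  Let $k\in\Z$ and let $g\colon S^{m-1}\to S^{m-1}$ have degree~$kD$. Then
  there is a homotopy
  \[
    h\colon S^{m-1}\times[0,1]\to Q
  \]
  from $\iota_0\circ g$ to $\iota_1\circ g$. It is a map of pairs that has
  degree~$kD$ on the boundary. As
  $H_m(Q,\partial Q;\Z)\to H_{m-1}(\partial Q;\Z)$ is injective, $h$ itself
  has degree~$kD$. Identifying the two ends in the domain and in the
  target, we obtain a map $S^1\times S^{m-1}\to M^{(d)}$ of degree~$kD$.
  Therefore,
  \[
    \bigl\lVert kD\cdot[M^{(d)}]\bigr\rVert_\Z\leq\isv{S^1\times S^{m-1}}.
    \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

We assign distinct primes~$p_\sigma$ to the maximal simplices~$\sigma$
of~$K$. For each vertex~$i$, let $a_i\geq2$ be the product of
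the~$p_\sigma$ with $i\in\sigma$. Then a non-empty set~$I$ of vertices
belongs to~$K$ if and only if the numbers $(a_i)_{i\in I}$ have a common
prime divisor. Let $M_i$ be the manifold of Setup~\ref{setup:M} for the
parameters $m_i$ and~$a_i$.

Fix a non-empty set~$I$ of vertices. We put $n\coloneqq\dim M_I$ and
$M_I^{(d)}\coloneqq\prod_{i\in I}M_i^{(d)}$. Every finite-index subgroup
of $\pi_1(M_I)\cong\Z^I$ contains $(d\Z)^I$ for some $d\geq1$. So
Remark~\ref{rem:cofinal} shows that
\[
  \stisv{M_I}=\inf_{d\geq1}\frac{\isv{M_I^{(d)}}}{d^{|I|}}.
\]

\emph{The case $I\in K$.} Let $p$ be a prime that divides $a_i$ for all
$i\in I$. By~\eqref{eq:growth} and the K\"unneth theorem,
$H_{2|I|}(M_I^{(d)};\F_p)$ has dimension at least~$d^{|I|}$.
Lemma~\ref{lem:homology} now gives $\stisv{M_I}\geq2^{-n-1}>0$.

\emph{The case $I\notin K$.} Given $d\geq1$, let $D_i$ be the integer
provided by Proposition~\ref{prop:cyclic} for~$M_i^{(d)}$. Every prime
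divisor of~$D_i$ divides~$a_i$, so the numbers $(D_i)_{i\in I}$ have
greatest common divisor~$1$. We apply Proposition~\ref{prop:bezout} to the
family of singletons in~$I$. Together with~\eqref{eq:transfer}, this yields
\[
  \isv{M_I^{(d)}}\leq n!\cdot d^{|I|-1}\cdot\sum_{i\in I}
  \isv{S^1\times S^{m_i-1}}\cdot\prod_{j\in I\setminus\{i\}}\isv{M_j}.
\]
Dividing by~$d^{|I|}$ and letting $d\to\infty$, we obtain $\stisv{M_I}=0$.

Finally, integral foliated and stable integral simplicial volume coincide
for all manifolds whose fundamental group is residually finite and
amenable~\cite[Theorem~1.10]{FLPS}. Hence $\ifsv{M_I}=\stisv{M_I}$, which
completes the proof. \qed

\section{The mixed product inequality}\label{sec:mixed}

In order to prove Theorem~\ref{thm:mixed}, we replace bounded real cocycles
by cocycles with values in integer-valued integrable functions.

\subsection{Slicing}

For a probability space~$X$, we denote by $L^1(X;\Z)$ the group of
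integrable functions $X\to\Z$, up to equality almost everywhere.

\begin{defn}[averaging cocycle]
  Let $M$ be an $m$-manifold and let $\kappa>0$. An \emph{averaging cocycle
  of norm at most~$\kappa$} on~$M$ consists of a probability space~$X$ and
  a homomorphism $\omega\colon C_m(M;\Z)\to L^1(X;\Z)$ such that:
  \begin{enumerate}
  \item the map~$\omega$ vanishes on boundaries;
  \item it sends fundamental cycles to the constant function~$1$;
  \item every singular $m$-simplex~$\sigma$ satisfies
    $\int_X|\omega(\sigma)|\leq\kappa$.
  \end{enumerate}
\end{defn}

\begin{prop}[slicing estimate]\label{prop:slicing}
  If $M$ admits an averaging cocycle of norm at most~$\kappa$, then
  $\isv N\leq\kappa\cdot\isv{M\times N}$ for every manifold~$N$.
\end{prop}

\begin{proof}
  Let $m\coloneqq\dim M$, let $n\coloneqq\dim N$, and let $\omega$ be such
  a cocycle on the probability space~$X$. We choose integral fundamental
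  cycles $z_M$, $z_N$, and $c=\sum_ja_j\cdot\sigma_j$ of $M$, $N$, and
  $M\times N$, where $\sum_j|a_j|=\isv{M\times N}$. By the
  Eilenberg--Zilber theorem, the Alexander--Whitney map
  \[
    \mathrm{AW}\colon C_*(M\times N;\Z)\to C_*(M;\Z)\otimes C_*(N;\Z)
  \]
  satisfies $\mathrm{AW}(c)=z_M\otimes z_N+\partial b$ for some chain~$b$.

  We extend~$\omega$ by zero to all other degrees and consider
  $\Omega\coloneqq\omega\otimes\id$. Because $\omega$ vanishes on
  boundaries, we have
  $\Omega\circ\partial=(-1)^m\cdot\partial\circ\Omega$. Let $\sigma_j'$ be
  the front $m$-face of $\pr_M\circ\sigma_j$ and let $\sigma_j''$ be the
  back $n$-face of $\pr_N\circ\sigma_j$. Then
  \[
    \sum_ja_j\cdot\omega(\sigma_j')\otimes\sigma_j''
    =\Omega\bigl(\mathrm{AW}(c)\bigr)
    =1\otimes z_N+(-1)^m\cdot\partial\,\Omega(b)
  \]
  in $L^1(X;\Z)\otimes C_n(N;\Z)$. This identity involves only finitely
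  many functions, so we may evaluate it at almost every $x\in X$. It
  follows that
  \[
    c_x\coloneqq\sum_ja_j\cdot\omega(\sigma_j')(x)\cdot\sigma_j''
  \]
  is an integral fundamental cycle of~$N$ for almost every~$x$.
  Integrating over~$X$, we conclude that
  \[
    \isv N\leq\sum_j|a_j|\cdot\int_X|\omega(\sigma_j')|
    \leq\kappa\cdot\isv{M\times N}.
    \qedhere
  \]
\end{proof}

\subsection{Averaging cocycles from hyperbolic geometry}

Let $v_m$ be the supremum of the volumes of geodesic $m$-simplices
in~$\Hyp^m$, possibly with ideal vertices.

\begin{setup}\label{setup:hyp}
  We consider the following two situations.
  \begin{itemize}
  \item The manifold~$M$ is hyperbolic of dimension $m\geq2$, and
    $W\coloneqq M$.
  \item The manifold~$M$ is aspherical of dimension $m=3$ and satisfies
    $\sv M>0$. Then $W\subset M$ is the union of the interiors of the
    hyperbolic pieces in the JSJ decomposition of~$M$~\cite{AFW}, each with
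    its complete hyperbolic metric of finite volume.
  \end{itemize}
  By the work of Gromov, Thurston, and Soma~\cite{Gromov,Thurston,Soma}, in
  both cases
  \[
    \sv M=\frac{\vol(W)}{v_m}.
  \]

  Let $\mathcal P$ be the set of components of the preimage of~$W$ in the
  universal covering~$\widetilde M$. Each $P\in\mathcal P$ is an oriented
  copy of~$\Hyp^m$. In the presence of JSJ tori, their lifts
  cut~$\widetilde M$ into a tree of pieces. Therefore, each component of
  $\widetilde M\setminus P$ meets the closure of~$P$ in exactly one lift of
  a JSJ torus, and this lift corresponds to a parabolic fixed point
  in~$\partial_\infty P$. We define
  \[
    \pi_P\colon\widetilde M\to P\cup\partial_\infty P
  \]
  to be the identity on~$P$ and to send each component of
  $\widetilde M\setminus P$ to the corresponding parabolic fixed point. The
  family $(\pi_P)_{P\in\mathcal P}$ is equivariant under deck
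  transformations.
\end{setup}

The following observation is a version of the barycentre argument for
graphs of groups of Bucher, Burger, Frigerio, Iozzi, Pagliantini, and
Pozzetti~\cite{BBFIPP}.

\begin{lemma}[at most one central piece]\label{lem:central}
  In the situation of Setup~\ref{setup:hyp}, let
  $y_0,\dots,y_m\in\widetilde M$. There is at most one $P\in\mathcal P$
  such that the points $\pi_P(y_0),\dots,\pi_P(y_m)$ are pairwise distinct.
\end{lemma}

\begin{proof}
  Suppose that $P$ has this property and let $P'\in\mathcal P$ be different
  from~$P$. Let $Z$ be the component of $\widetilde M\setminus P$ that
  contains~$P'$. As $\pi_P$ is constant on~$Z$, at most one of the~$y_i$
  lies in~$Z$. The set $\widetilde M\setminus Z$ is connected and disjoint
  from~$P'$, so $\pi_{P'}$ is constant on it. Since this set contains at
  least $m\geq2$ of the~$y_i$, the piece~$P'$ does not have the property.
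\end{proof}

\begin{prop}\label{prop:cocycle}
  In the situation of Setup~\ref{setup:hyp}, the manifold~$M$ admits an
  averaging cocycle of norm at most~$1/\sv M$.
\end{prop}

\begin{proof}
  For a tuple $\xi=(\xi_0,\dots,\xi_m)$ in
  $\Hyp^m\cup\partial_\infty\Hyp^m$, let $\chi_\xi\colon\Hyp^m\to\Z$ be the
  indicator function of the interior of the convex hull of~$\xi$,
  multiplied by the orientation sign of~$\xi$. It is zero if the hull is
  degenerate, and $\int|\chi_\xi|\leq v_m$. In the Klein model,
  $\chi_\xi(x)$ is the local degree at~$x$ of an affine simplex, for almost
  every~$x$. Hence every $(m+2)$-tuple~$\xi$ satisfies
  \begin{equation}\label{eq:cocycle}
    \sum_{i=0}^{m+1}(-1)^i\cdot
    \chi_{(\xi_0,\dots,\widehat{\xi_i},\dots,\xi_{m+1})}=0
    \quad\text{almost everywhere}.
  \end{equation}

  As probability space, we take~$W$ with its normalised volume. Given a
  singular $m$-simplex~$\sigma$ in~$M$, let $y=(y_0,\dots,y_m)$ be the
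  vertex tuple of a lift of~$\sigma$ to~$\widetilde M$. For $x\in W$, we set
  \[
    \omega(\sigma)(x)\coloneqq
    \sum_{P\in\mathcal P}\;\sum_{\substack{\widetilde x\in P\\
    \text{lift of }x}}\chi_{\pi_P(y)}(\widetilde x).
  \]
  By equivariance, this does not depend on the lift of~$\sigma$. By
  Lemma~\ref{lem:central}, at most one~$P$ contributes. Thus the sum is
  finite for almost every~$x$, and
  \[
    \frac1{\vol(W)}\cdot\int_W|\omega(\sigma)|\,d{\vol}
    \leq\frac{v_m}{\vol(W)}=\frac1{\sv M}.
  \]
  Applying~\eqref{eq:cocycle} in each~$P$ shows that $\omega$ vanishes on
  boundaries. In particular, $\omega$ takes the same value on all
  fundamental cycles of~$M$. It remains to show that this value is~$1$.

  Let $U\subset W$ be a union of disjoint open horospherical
  neighbourhoods of the cusps; if $W=M$, then $U$ is empty. The set
  $W\setminus U$ is compact, so $W$ and
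  $O\coloneqq M\setminus(W\setminus U)$ form an open cover of~$M$ with
  $W\cap O=U$. By subdivision, there is a fundamental cycle $z_1+z_2$
  of~$M$ with $z_1\in C_m(W;\Z)$ and $z_2\in C_m(O;\Z)$. We evaluate the
  two summands separately.

  Let $\sigma$ be a simplex in~$O$ and let $P\in\mathcal P$. A lift
  of~$\sigma$ is connected and avoids the preimage of $W\setminus U$
  in~$P$. It therefore lies in the union of a single component of
  $\widetilde M\setminus P$ and the adjacent horoball of~$P$ over~$U$. So
  $\pi_P$ sends its vertices into this horoball or to its centre. Since
  horoballs are convex, $\omega(\sigma)$ vanishes on $W\setminus U$. Hence
  $\omega(z_2)=0$ on $W\setminus U$.

  Now let $\sigma$ be a simplex in~$W$. A lift of~$\sigma$ lies in a single
  member of~$\mathcal P$, and the projections to all other members are
  constant on it. Thus, for almost every~$x$, the number
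  $\omega(\sigma)(x)$ is the local degree at~$x$ of the geodesic
  straightening of~$\sigma$ in~$W$. The chain $\partial z_1=-\partial z_2$
  is supported in~$U$, and the class of~$z_1$ in $H_m(W,U;\Z)$ has local
  degree~$1$ at every point of $W\setminus U$. Straightening does not
  change this class, because the straightening homotopy preserves
  horoballs. Hence $\omega(z_1)=1$ almost everywhere on $W\setminus U$.

  We conclude that $\omega$ sends fundamental cycles to a function that
  equals~$1$ almost everywhere on $W\setminus U$. Shrinking~$U$ along a
  sequence with empty intersection completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixed}}

If $\sv M=0$, both inequalities are trivial. Otherwise, we are in the
situation of Setup~\ref{setup:hyp}, and the first inequality follows from
Propositions~\ref{prop:slicing} and~\ref{prop:cocycle}.

For the second one, let $M'\to M$ and $N'\to N$ be finite coverings of
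degrees $d$ and~$e$. Then $M'$ also satisfies the hypothesis of the
theorem, and $\sv{M'}=d\cdot\sv M$~\cite{Gromov}. The first inequality
therefore gives
\[
  \frac{\isv{M'\times N'}}{de}
  \geq\frac{\sv{M'}}{d}\cdot\frac{\isv{N'}}{e}
  \geq\sv M\cdot\stisv N.
\]
By Remark~\ref{rem:cofinal}, the infimum of the left-hand side is
$\stisv{M\times N}$. \qed

\subsection{Proof of Corollary~\ref{cor:low}}

\emph{Ad~1.} The upper bound follows by applying~\eqref{eq:cross} to
products of finite coverings. If $M$ is $S^1$ or~$T^2$, then self-coverings
show that $\stisv M=0$, and the lower bound is trivial. In the remaining
cases, Theorem~\ref{thm:mixed} applies, and it suffices to know that
$\stisv M=\sv M$. For hyperbolic surfaces, this equality is due to
Gromov~\cite[p.~9]{Gromov}. For closed aspherical $3$-manifolds, it is a
theorem of Fauser, L\"oh, Moraschini, and
Quintanilha~\cite[Theorem~1]{FLMQ}.

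\emph{Ad~2.} A surface~$M$ of genus $g\geq2$ has $\sv M=4g-4$.
Triangulating the standard $4g$-gon shows that $\isv M\leq4g-2$. Hence
$\sv M\geq\frac23\cdot\isv M$, and the claim follows from
Theorem~\ref{thm:mixed}. \qed

\end{document}
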